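# Compactness of four-dimensional Ricci shrinkers without a noncollapsing assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that noncompact, nonflat four-dimensional Ricci shrinkers form a smoothly compact family if they embed in closed four-manifolds with $H_2=0$ and are uniformly $\kappa$-noncollapsed. We remove the noncollapsing assumption for shrinkers with one end and for shrinkers that embed in a homology four-sphere. In general we show that it is equivalent to a bound on the order of $H_1$. No curvature, volume or energy bound is assumed.

## 1. Introduction

A *shrinker* is a complete connected $(M^4,g,f,p)$ with
$$\operatorname{Ric}+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f,$$
where $p$ is a minimum point of $f$. Its entropy $\mu$ is defined by $e^{\mu}=(4\pi)^{-2}\int_Me^{-f}dv$. It is *strongly $\kappa$-noncollapsed* if $\operatorname{Vol}B(x,r)\ge\kappa r^4$ whenever $R<r^{-2}$ on $B(x,r)$. Homology has integer coefficients unless stated otherwise.

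Let $\mathcal Z$ be the class of noncompact, nonflat shrinkers in which every relatively compact open set embeds in some closed oriented four-manifold $N$ with $H_2(N)=0$. Let $\mathcal S\subset\mathcal Z$ be the subclass for which $N$ can always be taken to be a homology sphere. These conditions are weaker than embedding all of $M$, and they pass to smooth limits. The class $\mathcal S$ contains every smooth noncompact, nonflat shrinker that is a blow-up limit of a Ricci flow on a homology four-sphere.

### Previous results

Haslhofer and Müller [HM] proved orbifold compactness under a lower entropy bound, and Buzano and Yudowitz [BY] described the bubbling. Zhang [Z] proved smooth compactness for the strongly $\kappa$-noncollapsed members of $\mathcal Z$, for each fixed $\kappa$. (Orientability of $N$ is implicit in [Z], which uses integral Poincaré duality.) His curvature estimate was extended to singularity models in [CFSZ]. All these results require noncollapsing.

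Without noncollapsing, Huang [Hu] and Ge–Jiang [GJ] proved $\varepsilon$-regularity and described possibly collapsed limits under additional curvature assumptions. Huang records B. Wang's conjecture that topological restrictions alone should bound the entropy from below. Such bounds are known for Kähler shrinkers (J. Zhang [JZ]), and for simply connected shrinkers with finite $\pi_2$ and a uniform curvature bound (Dong–Li [DL]). To my knowledge, no bound was known for $\mathcal S$.

### New results

**Theorem A.**

1. *The class $\mathcal S$ is compact in the smooth pointed Cheeger–Gromov topology, and it contains every one-ended member of $\mathcal Z$. There is a universal $C$ such that every member of $\mathcal S$ is strongly $C^{-1}$-noncollapsed and satisfies*
$$\mu\ge-C,\qquad |\pi_1(M)|\le C,\qquad |\operatorname{Rm}|\le C(1+f).$$
2. *For a family in $\mathcal Z$, the following are equivalent:*
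   - *(a) it is relatively compact in $\mathcal Z$;*
   - *(b) it is strongly $\kappa$-noncollapsed for one $\kappa>0$;*
   - *(c) its entropies are bounded below;*
   - *(d) the orders $|H_1(M)|$ are bounded.*

This contains Zhang's theorem. Condition (d) cannot be dropped. For odd $n$, complex conjugation acts on $H_1(L(n,1))=\mathbb Z/n$ by $-1$, so its mapping torus is oriented and has $H_2=0$. Thus the round cylinders $L(n,1)\times\mathbb R$ belong to $\mathcal Z$, and their entropies tend to $-\infty$.

The new ingredient is an a priori entropy bound.

**Theorem B.** *Let $M$ be a noncompact shrinker in which every relatively compact open set embeds in a closed oriented four-manifold $N$ with $H_2(N;\mathbb Z/2)=0$. Suppose that $|H_1(M)|\le m$, or that $N$ can always be chosen with $|H_1(N)|\le m$. Then $\mu\ge-C(m)$.*

Theorem B follows from a general statement about collapse.

**Theorem C.** *Let $M_i$ be oriented noncompact shrinkers whose intersection forms have uniformly bounded rank, and suppose $\mu_i\to-\infty$. After passing to a subsequence, there are closed connected orientable hypersurfaces $Y_i\subset M_i$ of one of the following types.*

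- *(I) Lens spaces or prism manifolds with $|\pi_1(Y_i)|\to\infty$.*
- *(II) Seifert manifolds over one fixed closed $2$-orbifold with only cone points, whose Euler numbers satisfy $|e(Y_i)|\to\infty$.*

Sections 3–7 prove Theorem C. We first bound the local $L^2$ norm of the curvature. A collapsed limit then has local Killing fields away from a discrete set, and we study it in dimensions one, three and two. Sections 8–9 deduce Theorems B and A.

## 2. Known facts

Write $\nu$ for the probability measure proportional to $e^{-f}dv$. Put $\operatorname{div}_fV=\operatorname{div}V-\langle\nabla f,V\rangle$ and $\Delta_f=\operatorname{div}_f\nabla$.

**(K1)** [Ch, CZ, HM, Wy] We have $R\ge0$, $\operatorname{Vol}B(p,r)\le Cr^4$, $|\pi_1(M)|<\infty$, and
$$\tfrac14(d(p,x)-20)_+^2\le f(x)\le\tfrac14(d(p,x)+\sqrt8)^2 .$$
The standard identities
$$\Delta_ff=2-f,\qquad \Delta_fR=R-2|\operatorname{Ric}|^2,\qquad \Delta_f|\nabla f|^2=2|\nabla^2f|^2-|\nabla f|^2$$
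give, on integration,
$$\int f\,d\nu=2,\qquad\int|\operatorname{Ric}|^2d\nu\le1,\qquad\int|\nabla^2f|^2d\nu\le1.\tag{2.1}$$

**(K2)** We have $\mu\le0$, and $M$ is strongly $ce^\mu$-noncollapsed for a universal $c>0$ [LW]. Nonflat shrinkers satisfy $\mu\le-\varepsilon_0$ for a universal $\varepsilon_0>0$ [Yo].

**(K3)** [WW] In polar coordinates about a point of $B(p,L)$, the density $J$ of $\nu$ satisfies $J(t)\le C(L)(t/s)^3J(s)$ along minimizing geodesics, for $s\le t\le L$. In particular, $\nu$ is uniformly doubling on bounded sets.

**(K4)** [GJ]; see also [Hu]. There are universal $\varepsilon,C$ such that, for $r\le1$,
$$\int_{B(x,r)}|\operatorname{Rm}|^2dv\le\varepsilon\quad\Longrightarrow\quad\sup_{B(x,r/2)}|\operatorname{Rm}|\le C(1+d(p,x)^2)r^{-2}.$$

Suppose $x\in B(p,L)$ in (K4). By Shi's estimates there is $\sigma=\sigma(L)\le10^{-3}$ such that, on the ball of radius $100\sigma r$, the metric $\exp_x^*g$ is uniformly equivalent to the Euclidean metric and has scale-invariant bounds on all derivatives. We call this ball a *chart*. Convolution on tangent spaces, as in [CG], produces cutoff functions at this scale with scale-invariant derivative bounds. No injectivity radius bound is needed.

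## 3. A local energy bound

**Proposition 3.1.** *If the intersection form of an oriented noncompact shrinker has rank at most $b$, then*
$$\int_{B(p,L)}|\operatorname{Rm}|^2dv\le C(L)(1+b).$$

We use the chopping and iteration scheme of Cheeger–Gromov [CG] and Cheeger–Tian [CT], together with a bound on the Betti numbers of the cut. Ozuch [O] used this refinement to bound the energy of Ricci-flat four-manifolds.

*Proof.* Constants depend only on $L$. Put $E(t)=\int_{B(p,t)}|\operatorname{Rm}|^2dv$. Fix $L\le a<a+\delta\le L+1$, and write $E'=E(a+\delta)$.

*Choice of a radius.* The function
$$\rho(x)=\sup\Big\{t\le\delta/10:\int_{B(x,t)}|\operatorname{Rm}|^2dv\le\varepsilon\Big\}$$
is positive and $1$-Lipschitz. Put $s=\sigma\rho$. Cover $\bar B(p,a+\delta/2)$ by balls $B_j=B(x_j,s_j)$ centred in it, where $s_j=s(x_j)$ and the balls $\frac15B_j$ are disjoint. By (K3), each $20B_j$ meets at most $C$ of the balls $20B_l$.

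At most $Ct^{-4}$ centres have $t<\rho(x_j)\le2t$. At most $CE'$ of these have $\rho(x_j)<\delta/10$, because the corresponding balls $B(x_j,\rho(x_j))$ have energy $\varepsilon$ and bounded overlap. Summing over dyadic $t$ gives
$$\sum_js_j\le C\delta^{-3}+C\sum_tt\min\{E',t^{-4}\}\le C(\delta^{-3}+E'^{3/4}).$$
By averaging, there is $r\in[a+\delta/4,a+\delta/3]$ such that $I=\{j:|d(p,x_j)-r|\le10s_j\}$ satisfies
$$|I|\le C(\delta^{-4}+\delta^{-1}E'^{3/4}).\tag{3.1}$$

*Construction of a cut.* Take cutoffs $\chi_j\ge0$, equal to $1$ on $B_j$ and supported in $2B_j$. Set
$$\Phi_0=-\tfrac12+\sum_{d(p,x_j)\le r}\chi_j .$$
Then $\Phi_0\ge\frac12$ on $B(p,a)$, and $\Phi_0=-\frac12$ outside $B(p,a+\delta/2)$. The set $\{|\Phi_0|<\frac12\}$ is covered by the $B_j$ with $j\in I$.

Sard's theorem and Arzelà–Ascoli give the following. Given $\gamma>0$ and bounds on all derivatives of a function $\Psi$ on the closed Euclidean unit ball, there is $|c|\le\gamma$ with $|\Psi+c|+|\nabla\Psi|\ge\eta$ everywhere. Here $\eta>0$ depends only on $\gamma$ and the bounds.

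Split $I$ into at most $C$ families, in each of which the balls $2B_j$ are disjoint. Treat the families in turn, applying this statement in the charts and adding $c_j\chi_j$ to the function. At each stage choose $\gamma$ small enough to preserve the earlier lower bounds up to a fixed factor. We obtain $\Phi$ with $|\Phi-\Phi_0|<\frac14$ and
$$|\Phi|+s_j|\nabla\Phi|\ge C^{-1}\quad\text{on }B_j,\quad j\in I.$$

Let $\Omega=\{\Phi\ge0\}$ and $Y=\partial\Omega$. The second fundamental form of $Y$ is bounded by $C/s$. By the implicit function theorem in the charts, $Y\cap B_j$ has area at most $Cs_j^3$ and is covered by $C$ intrinsic balls of radius $s_j/10$. Hence $b_0(Y)$ and the Gauss–Bonnet boundary integral are at most $C|I|$.

*Topology of the cut.* Choose a maximal disjoint family of intrinsic balls $B^Y(y_l,s(y_l)/3)$. It has at most $C|I|$ members, and the balls $D_l=B^Y(y_l,s(y_l))$ cover $Y$. The curvature of $Y$ is bounded by $Cs^{-2}$, so each $D_l$ meets at most $C$ others. The space $H_1(Y;\mathbb R)$ is spanned by the cycles of the intersection graph of this cover and the images of the $H_1(4D_l;\mathbb R)$.

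Each such image has dimension at most $C$, by Gromov's argument. Indeed, let $\Gamma_t$ be the finite set of real homology classes of loops at $y_l$ of length at most $t$. The image lies in the span of $\Gamma_t$ for $t=9s(y_l)$. Volume comparison in the maximal free abelian cover gives $\Gamma_{2t}\subset T+\Gamma_t$ with $|T|\le C$. Since $2\Gamma_t\subset\Gamma_{2t}$, a linear functional vanishing on $T$ vanishes on $\Gamma_t$. Therefore $b_2(Y)=b_1(Y)\le C|I|$.

The radical of the real intersection form of $\Omega$ is the image of $H_2(Y;\mathbb R)$. Thus
$$\chi(\Omega)\le b_0(Y)+b+b_2(Y)\le b+C|I|.$$

*Iteration.* The Gauss–Bonnet integrand is a positive multiple of $|\operatorname{Rm}|^2-4|\operatorname{Ric}|^2+R^2$. Moreover $\int_\Omega|\operatorname{Ric}|^2dv\le C$, by (2.1) and $\mu\le0$. With (3.1) and Young's inequality, we get
$$E(a)\le\tfrac1{32}E(a+\delta)+C(b+\delta^{-4}).$$
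Iterating with $a=L+1-2^{-n}$ and $\delta=2^{-n-1}$ proves the proposition. ∎

## 4. The collapsed limit

Let $M_i$ be as in Theorem C. By (K1) and (K3), a subsequence of $(M_i,p_i,\nu_i,f_i)$ converges in the pointed measured Gromov–Hausdorff sense to $(X,p,\nu,f)$. The space $X$ is proper, geodesic and noncompact. By (2.1), $\nu$ is a probability measure. It is locally doubling, so it has full support and no atoms.

By Proposition 3.1, we may assume that $|\operatorname{Rm}_i|^2dv_i$ converges to a Radon measure. Let $Q$ be the locally finite set of its atoms of mass at least $\varepsilon$, and put $X^\circ=X\setminus Q$. Since $\mu_i\to-\infty$, the volumes of bounded balls about $p_i$ tend to zero. By (K4), the sequence collapses with locally bounded curvature over $X^\circ$.

We use the following parts of the Fukaya and Cheeger–Fukaya–Gromov theory [F, CFG]. See [CT, §2] and [SZ, §3] for its local form.

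**(C1)** The charts converge smoothly to four-dimensional balls satisfying the shrinker equations. Locally, $X^\circ$ is the quotient of such a ball by a local Lie group of isometries preserving $f$ and the orientation. The Lie algebras form a locally constant sheaf $\mathfrak n$ of nilpotent algebras of Killing fields. Every orbit has positive dimension. A component of $X^\circ$ has dimension $k\in\{1,2,3\}$, where $\dim\mathfrak n=4-k$. The principal orbits form an open dense Riemannian manifold $(X^{\rm pr},h)$ of full measure. A minimizing geodesic in $X^\circ$ between principal points stays in $X^{\rm pr}$.

**(C2)** The monodromy of $\mathfrak n$ preserves a volume density. Put $u=|K_1\wedge\dots\wedge K_{4-k}|$ for a basis of unit volume. After normalizing on each component, $d\nu=ue^{-f}dv_h$. Every smooth invariant vector field $V$ with compact support in $X^\circ$ satisfies $\int\operatorname{div}_fV\,d\nu=0$.

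**(C3)** Over any fixed compact subset of $X^\circ$, the $M_i$ carry pure nilpotent structures whose orbits are the fibres of maps to $X^\circ$. There are invariant metrics with the same limits in the charts, and their Killing sheaves converge to $\mathfrak n$. If $k\ge2$, these structures are local torus actions whose lattices $\Lambda_i$ have covolume tending to zero. Each finite isotropy group then acts freely and affinely on the torus $T^{4-k}$, which is the corresponding fibre in the frame bundle.

Smoothness, $\operatorname{div}_f$ and $\Delta_f$ always refer to the four-dimensional charts. By Fatou's lemma, the bound $\int|\nabla^2f|^2d\nu\le1$ holds on $X^\circ$.

For $q\in Q$, (K4) gives charts of radius comparable to $r$, with scale-invariant bounds, at all points at small distance $r$ from $q$. So there are smooth invariant cutoffs $\zeta_{q,r}$, equal to $0$ on $B(q,r)$ and to $1$ outside $B(q,2r)$, with
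$$r|\nabla\zeta_{q,r}|+r^2|\Delta_f\zeta_{q,r}|\le C.$$
At infinity we use $\eta_T=\eta(f/T)$, where $\eta$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla\eta_T|^2\le C/T$.

For a horizontal unit vector $e$, let $P(e)$ be the shape operator of the orbit, with $\operatorname{tr}P=d\log u$. Let $A$ be O'Neill's integrability tensor. O'Neill's formula gives
$$\operatorname{Ric}_h(e,e)+\nabla^2(f-\log u)(e,e)=\tfrac12+|P(e)|^2+2|A_e|^2.\tag{4.1}$$

**Lemma 4.1.** *Suppose some component $Z$ of $X^\circ$ has dimension $k\ge2$. Then $Z=X^\circ$. For almost every $x$, almost every $y$ is joined to $x$ by a minimizing geodesic in $X^{\rm pr}$.*

*Proof.* Choose a principal point $x\in Z$ at which all the functions $d(\cdot,q)$, $q\in Q$, are differentiable. Minimizing geodesics from $x$ to a given $q$ then have the same initial direction.

Let $E$ be a compact set such that every minimizing geodesic from $x$ to $E$ meets $Q$. For small $\delta$, the initial segments of length $2\delta$ of these geodesics lie in a finite union $T$ of smooth arcs. Since $k\ge2$, we have $\nu(T)=0$.

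Choose $x_i\to x$ and sets $E_i\to E$ with $\liminf\nu_i(E_i)\ge\nu(E)$. Let $U$ be any neighbourhood of $T$. For large $i$, minimizing geodesics from $x_i$ to $E_i$ lie over $U$ at times in $[\delta,2\delta]$. By (K3), $\nu(E)\le C\nu(\bar U)$, with $C$ independent of $U$. Hence $\nu(E)=0$.

Thus almost every point is joined to $x$ by a minimizing geodesic avoiding $Q$. So $Z$ has full measure and equals $X^\circ$. The last assertion follows from (C1). ∎

**Lemma 4.2.** *If $k\ge2$, then $u$ is bounded on bounded subsets of $X$. For $q\in Q$ and small $r$,*
$$\nu(B(q,r))\le Cr^k.\tag{4.2}$$

*Proof.* Fix a ball $B$ of radius $\delta$ whose closed double lies in $X^{\rm pr}$. Let $x$ be as in Lemma 4.1, in a fixed bounded set and outside $2B$. Consider a minimizing geodesic $\gamma:[0,\ell]\to X^{\rm pr}$ from $x$ to $B$, and put $v=\log u\circ\gamma$. By (4.1),
$$\operatorname{Ric}_h(\dot\gamma,\dot\gamma)\ge v''+\tfrac12v'^2-f''.$$

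The index inequality gives $\Delta_hd_x\le(k-1)/t-t^{-2}\int_0^ts^2\operatorname{Ric}_h\,ds$ at $\gamma(t)$. Integrating in $t$, we find that the Jacobian $\mathcal J$ of $\exp_x$ at $\ell\dot\gamma(0)$ satisfies
$$\begin{aligned}\log\mathcal J&\le-\int_0^\ell s(1-s/\ell)\operatorname{Ric}_h(\dot\gamma,\dot\gamma)\,ds\\&\le v(\ell)-v(0)+C-\int_0^\ell\Big[\frac{2s}\ell v'+\frac s2(1-s/\ell)v'^2\Big]ds.\end{aligned}$$
Here we integrated by parts and used the local bound on $|\nabla f|$.

The bracket is at least $-2/\delta$ for $s\le\ell-\delta$. It is bounded for $s\ge\ell-\delta$, since then $\gamma(s)\in\overline{2B}$. Hence $\mathcal J\le C/u(x)$. These geodesics reach almost all of $B$, so $\operatorname{Vol}_h(B)\le C/u(x)$. By continuity, this bounds $u$.

At distance $r$ from $q$, O'Neill's formula gives $\sec_h\ge-Cr^{-2}$. A ball of radius $cr$ about a principal point there has $h$-volume at most $Cr^k$. Doubling now gives (4.2). ∎

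## 5. Dimension one is impossible

Suppose all components of $X^\circ$ are one-dimensional. The limit is an $\mathrm{RCD}(\frac12,\infty)$ space [GMS]. It is therefore essentially non-branching [RS]: optimal geodesic plans between absolutely continuous measures are concentrated on non-branching geodesics.

Take a ray $\gamma$ from $p$. We claim that $\gamma((0,\infty))$ is open in $X$. Otherwise, a shortest path to the ray from a nearby point produces three disjoint arcs issuing from one point $q$. A punctured neighbourhood of $q$ is a one-manifold, so short paths between these arcs pass through $q$. Transport from one arc to symmetric measures on the other two then branches, a contradiction.

Identify the open ray with $(0,\infty)$. On an interval, the curvature-dimension condition implies $d\nu=e^{-W}dr$ with $W$ convex. Thus $u=e^{f-W}$ is positive and continuous.

Pass $\Delta_{f_i}f_i=2-f_i$ to the limit against test functions that are locally constant near $Q$. This shows that $e^{-W}f'$, and hence $f'$, has no jumps. Consequently $H=u'/u=f'-W'$ has only downward jumps.

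Away from $Q$, the orbits are locally nilpotent Lie groups with left-invariant metrics, so their scalar curvature $R_Y$ is nonpositive. The hypersurface equations give
$$0\le R=R_Y-2H'-H^2-|P|^2,\qquad \tfrac32=R_Y-H'-H^2+f'H.$$
Since $|P|^2\ge H^2/3$ and the jumps of $H$ are downward, we have
$$(u^{2/3})''\le0,\qquad(u'e^{-f})'\le-\tfrac32ue^{-f}$$
as distributions on $(0,\infty)$.

The first inequality gives $0\le H\le3/(2r)$. Integrate the second from $r$ to $r+1$, using $u'\ge0$ and $f'\le r/2+C$ on that interval. This gives
$$H(r)\ge\frac32\int_0^1e^{-(r/2+C)t}dt=\frac{3+o(1)}r.$$
The two bounds contradict each other for large $r$.

## 6. Dimension three gives type (II)

Let $k=3$. The unit-volume generator $K$ of $\mathfrak n$ is nowhere zero and is defined up to sign. It is globally defined on the orientation double cover $\hat X$ of $X^\circ$. By (C3), the isotropy groups are cyclic and fix $K$. So $X^\circ$ is a three-orbifold whose singularities are rotation axes, and the maps in (C3) are Seifert fibrations.

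The form $F=d(K^\flat/u^2)$ descends to a closed two-form on $X^\circ$, twisted by the orientation bundle. Let $\Sigma\subset X^\circ$ be a closed connected co-oriented surface transverse to the axes. Its preimage $Y_i\subset M_i$ is an orientable Seifert manifold over $\Sigma$. If $\epsilon_i\to0$ is the covolume of $\Lambda_i$, Chern–Weil theory gives
$$\epsilon_i\,|e(Y_i)|\longrightarrow\Big|\int_\Sigma F\Big|.$$
If one of these integrals is nonzero, we obtain type (II).

Suppose they all vanish. Such surfaces span $H^1_c(X^\circ;\mathbb R)$, so Poincaré duality gives $F=d\beta$. Then
$$\theta=K^\flat/u^2-\beta$$
is a closed invariant one-form over $\hat X$ with $\theta(K)=1$. We show that this is impossible. The argument is a spectral version of unwrapping a collapsed direction (compare [PRT, DL]), and it requires no growth bound on $\theta$.

For $\tau>0$ and complex functions $\phi$ on $\hat X$, put $D\phi=d\phi+i\tau\theta\phi$. Let $\mathcal L$ be the Friedrichs extension of $D^*D$ in $L^2(\hat X,\nu)$. It is elliptic. In a chart where $\theta=dt$,
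$$e^{i\tau t}\mathcal L\phi=-\Delta_f(e^{i\tau t}\phi).$$

**Lemma 6.1.** *$\mathcal L\ge\frac12$.*

*Proof.* Take $\psi\in C_c^\infty(\hat X)$ and let $\phi=(1+\mathcal L)^{-1}\psi$. The function $\phi$ minimizes $\|D\phi\|^2+\|\phi-\psi\|^2$, so radial truncation in $\mathbb C$ shows that $|\phi|\le\sup|\psi|$.

Put $w=e^{i\tau t}\phi$ in charts, and $v=|\nabla w|=|D\phi|\in L^2$. Bochner's formula gives
$$\tfrac12\Delta_fv^2\ge|\nabla^2w|^2+\tfrac32v^2-v|D\psi|.\tag{6.1}$$

We first show that $v$ is bounded near each $q\in Q$. Work over a small ball $B(q,r_0)$ on which $\psi=0$. There $\Delta_fw=w$. Interior estimates give $v\le C/d(\cdot,q)$, and the equation gives $|\Delta w|\le C(1+v)$.

Splitting the Hessian into trace and trace-free parts gives $|\nabla v|\le\frac{\sqrt3}2|\nabla^2w|+\frac14|\Delta w|$. Combining this with the ordinary Kato inequality, we get
$$|\nabla^2w|^2\ge(1+\alpha)|\nabla v|^2-4\alpha|\Delta w|^2\qquad(0<\alpha\le\tfrac17).$$
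For sufficiently small $\alpha$, (6.1) therefore implies $v\Delta_fv\ge\alpha|\nabla v|^2+v^2$ wherever $v\ge1$.

Let $z=(v^{1-\alpha}-\Lambda)_+$, where $\Lambda\ge1$ is so large that $z$ vanishes near $\partial B(q,r_0)$. Then $\Delta_fz\ge z/2$ weakly on the punctured ball. By (4.2),
$$\tfrac12\int\zeta_{q,r}z\,d\nu\le\int z|\Delta_f\zeta_{q,r}|\,d\nu\le Cr^{-(1-\alpha)}r^{-2}r^3\longrightarrow0.$$
So $z=0$, and $v$ is bounded near $q$.

Now take $\zeta=\eta_T\prod_q\zeta_{q,r}$, with the product over the finitely many $q$ in the support of $\eta_T$. Letting first $r\to0$ and then $T\to\infty$, we have $\zeta\to1$ and
$$\int|\nabla\zeta|^2(1+v^2)\,d\nu\to0.\tag{6.2}$$
Multiply (6.1) by $\zeta^2$ and integrate. Kato's inequality gives
$$\int\zeta^2\big(\tfrac32v^2-v|D\psi|\big)d\nu\le\int|\nabla\zeta|^2v^2d\nu.$$
Hence
$$\|\mathcal L^{1/2}(1+\mathcal L)^{-1}\psi\|\le\tfrac23\|\mathcal L^{1/2}\psi\|.$$
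By density this holds on the form domain, so $\mathcal L$ has no spectrum in $(0,\frac12)$. Its kernel is zero because $(D\phi)(K)=i\tau\phi$. ∎

Apply the lemma to a real cutoff $\zeta$ as above:
$$\tfrac12\int\zeta^2d\nu\le\int\big(|\nabla\zeta|^2+\tau^2|\theta|^2\zeta^2\big)d\nu.$$
Let $\tau\to0$ with $\zeta$ fixed, and then use (6.2). This is a contradiction. So type (II) occurs.

## 7. Dimension two gives type (I)

Let $k=2$, and suppose that no subsequence contains hypersurfaces of type (I). We will construct a vector field with positive divergence and no flux through $Q$ or infinity.

The algebra $\mathfrak n$ is abelian. For a local basis $K_1,K_2$, let $G$ be the Gram matrix, so that $P=\frac12G^{-1}dG$.

### Step 1. The horizontal distribution is integrable

Let $F=[e_1,e_2]^{\rm vert}$ for a horizontal orthonormal frame, so that $2|A_e|^2=\frac12|F|^2$.

A Killing field $K$ preserving $f$ satisfies $d(e^{-f}*dK^\flat)=\pm e^{-f}\iota_Kdv$, by the soliton equation. Cartan's formula then shows that
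$$c_a=e^{-f}(*dK_a^\flat)(K_1,K_2)$$
is locally constant. These are the analogues of the twist constants of general relativity. For a unit-volume basis, $c_a=\pm e^{-f}u\langle K_a,F\rangle$, so
$$|F|=e^fu^{-1}(G^{ab}c_ac_b)^{1/2}.$$

Suppose $F\not\equiv0$. Since $X^\circ$ is connected, $F$ is nowhere zero on $X^{\rm pr}$. Along a unit-speed curve,
$$|(\log|F|-f)'|\le3|P(\dot\gamma)|.\tag{7.1}$$

By Lemma 4.1, there are minimizing geodesics in $X^{\rm pr}$ from a fixed point $x$ with arbitrarily large length $\ell$. Fix $\delta$ with $\bar B(x,\delta)\subset X^{\rm pr}$, and put $\xi=\min\{s/\delta,1,(\ell-s)/\delta\}$. The second variation formula and (4.1) give
$$\begin{aligned}\int_0^\ell\xi^2\big(|P(\dot\gamma)|^2+\tfrac12|F|^2\big)&\le\int_0^\ell\big(\xi'^2-2\xi\xi'(f-\log u)'\big)\\&\le C\ell+\tfrac12\int_0^\ell\xi^2|P(\dot\gamma)|^2.\end{aligned}$$
Thus the integrals of $|P(\dot\gamma)|$ and $|F|^2$ over $[\delta,\ell-\delta]$ are at most $C\ell$. But (7.1) and (K1) then give $\log|F|\ge\ell^2/4-C\ell$ on $[\ell-2\delta,\ell-\delta]$. This is impossible for large $\ell$, so $F\equiv0$.

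Locally, the metric is therefore $h+G_{ab}dt^adt^b$. The vertical part of the soliton equation is $\operatorname{div}_fP=-\frac12\,\mathrm{Id}$. Consequently
$$\Delta_f\log u=-1,\qquad\Delta_f\log|K|\ge-\tfrac12\quad(0\ne K\in\mathfrak n).\tag{7.2}$$
For the second statement, put $\hat K=K/|K|$ and compute
$$\Delta_f\log|K|=-\tfrac12+2|P\hat K|^2-2|\langle P\hat K,\hat K\rangle|^2.$$

### Step 2. All axes determine the same line in $\mathfrak n$

An *axis point* is a point where some nonzero element of $\mathfrak n$ vanishes. The boundary edges of $X^\circ$ are of two kinds.

- Over a short arc ending transversally on an axis edge, $M_i$ contains a solid torus.
- Over a short arc ending transversally on any other edge, called a *mirror*, $M_i$ contains the orientable interval bundle over the Klein bottle.

Indeed, by (C3), an element of a finite isotropy group acts on $\mathfrak n$ either trivially or as a reflection. In the second case it preserves the four-dimensional orientation, so it also reflects the slice and fixes a mirror.

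Suppose there is an axis edge, and let $w\in\mathfrak n$ generate its rotation with period $2\pi$. The meridians $w_i\in\Lambda_i$ of the corresponding solid tori converge to $w$. Take an embedded arc through $X^{\rm pr}$ from this edge to any edge, transverse at both ends. Trivialize $\mathfrak n$ along the arc, and let $Y_i$ be its preimage.

If the arc ends on an axis with generator $w'$, and $w\wedge w'\ne0$, then $Y_i$ is a lens space with
$$|\pi_1(Y_i)|=|w_i\wedge w_i'|/\operatorname{covol}\Lambda_i\to\infty.$$
If it ends on a mirror with reflection $\iota$, and $w\wedge\iota w\ne0$, then $Y_i$ is a prism manifold with
$$|\pi_1(Y_i)|=2|w_i\wedge\iota_iw_i|/\operatorname{covol}\Lambda_i\to\infty.$$
Both are excluded by assumption.

The fundamental group of the surface $X^{\rm pr}$ is generated by embedded arcs that leave and return to a small interval of the chosen edge. So $\mathbb Rw$ extends to a locally constant line in $\mathfrak n$. This line is the isotropy algebra at every axis point, and it is preserved by all isotropy groups.

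### Step 3. The vector field

If there is no axis, put $V=-\nabla\log u$. Otherwise let $K_1$ locally span the line from Step 2, and put
$$V=\nabla\log(|K_1|/u).$$
This is independent of the choice of $K_1$.

The field is smooth across the axes. Indeed,
$$u^2/|K_1|^2=|K_2|^2-\langle K_1,K_2\rangle^2/|K_1|^2.$$
In a normal coordinate $z\in\mathbb C$ to an axis, both $|K_1|^2$ and $\langle K_1,K_2\rangle$ are $|z|^2$ times smooth functions, and the first of these functions is positive. Also $K_2\ne0$ there, because orbits have positive dimension.

By (7.2), in both cases
$$\operatorname{div}_fV\ge\tfrac12,\qquad|\langle V,e\rangle|\le3|P(e)|.\tag{7.3}$$
Since $P(\nabla f)$ is the vertical part of $\nabla^2f$, we also have
$$\int|\langle V,\nabla f\rangle|\,d\nu\le3.\tag{7.4}$$

### Step 4. There is no flux through $Q$

Fix $q\in Q$. Write $\varrho=d(q,\cdot)$ and $m(r)=\nu(B(q,r))$. We claim that
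$$\liminf_{r\to0}\int|V|\,|\nabla\zeta_{q,r}|\,d\nu=0.\tag{7.5}$$

Consider a chart of radius comparable to $r$ at distance comparable to $r$ from $q$. Choose $K_1,K_2$ orthonormal for the norm $|K|^2+r^2|\nabla K|^2$ at its centre, with $K_1$ in the distinguished line if there is one. These fields have scale-invariant bounds on all derivatives. Moreover $\sup|K_1\wedge K_2|\ge c$ by compactness, because linearly independent Killing fields cannot be pointwise proportional on an open set.

Writing $u=\lambda|K_1\wedge K_2|$ with $\lambda$ constant, we obtain
$$c\lambda\le\sup u\le C\lambda,\qquad|\nabla^lu^2|\le C_l\lambda^2r^{-l},\qquad|\nabla u|+u|V|\le C\lambda/r.\tag{7.6}$$
In particular, $u\ge c\lambda$ on some ball of radius $cr$. Bishop–Gromov comparison in the quotient shows that $\lambda$ times the area of the image of the chart is at most $Cm(r)$. Covering the annulus by boundedly many charts, we get
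$$\int|V|\,|\nabla\zeta_{q,r}|\,d\nu\le Cm(r)/r^2.$$
This proves (7.5) if $\liminf m(r)/r^2=0$. By (4.2), the remaining case is
$$cr^2\le m(r)\le Cr^2.\tag{7.7}$$

In this case Lemma 4.2 and doubling give $c\le\lambda\le C$ in all the charts. By (7.2),
$$\Delta_fu^2=4|\nabla u|^2-2u^2.$$
Testing against $\zeta_{q,r}(1-\zeta_{q,r_0})$ shows that $|\nabla u|^2$ is $\nu$-integrable near $q$.

It follows that $\varrho|\nabla u^2|\to0$ uniformly as $\varrho\to0$. Otherwise (7.6), (7.7) and doubling would give infinitely many disjoint balls, each contributing a definite amount to that integral.

Hence $u\ge c$ near $q$. So there are no axes near $q$, and $P$ has scale-invariant bounds on all derivatives. Interpolation, together with $|\nabla f|\le C$, gives
$$|\nabla\log u|=o(\varrho^{-1}),\qquad|\nabla^2\log u|+|\nabla^2f|=o(\varrho^{-2}).$$
By (4.1), the Gauss curvature of $h$ is
$$\mathcal K=\tfrac12|P|^2+o(\varrho^{-2}).$$

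Put $y=\varrho|P|$, which is bounded. Along a minimizing geodesic from $q$, the index inequality gives
$$\varrho\Delta_h\varrho\le1-\varrho^{-1}\int_0^\varrho s^2\mathcal K\,ds\le1+o(1)-cy^3.$$
For the first inequality, start the geodesic at distance $\epsilon$ from $q$ and let $\epsilon\to0$. For the second, note that $|P|$ is $C\varrho^{-2}$-Lipschitz, so it keeps half its endpoint value on a final segment of length $cy\varrho$.

Since $\varrho$ is locally semiconcave in the charts,
$$\Delta_f(\varrho^2/2)\le2+o(1)-cy^3$$
as distributions on a punctured ball. Integrate over $B(q,r)$. The error from cutting off at radius $\epsilon$ is $O(m(2\epsilon))$ and tends to zero. For almost every $r$, we get
$$\frac{d\log(m(r)/r^2)}{d\log r}\le o(1)-\frac c{m(r)}\int_{B(q,r)}y^3d\nu.$$
Because $m(r)/r^2$ is bounded above, the averages of $y^3$ tend to zero along some sequence $r\to0$. By (7.3), (7.7) and Hölder's inequality,
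$$\int|V|\,|\nabla\zeta_{q,r/2}|\,d\nu\le Cr^{-2}\int_{B(q,r)}y\,d\nu\to0$$
along that sequence. This proves (7.5).

### Step 5. Conclusion

Integrate $\operatorname{div}_fV\ge\frac12$ against $\eta_T\prod_q\zeta_{q,r_q}$. Let each of the finitely many radii $r_q$ tend to zero along the sequence in (7.5). By (7.4),
$$\tfrac12\int\eta_T\,d\nu\le\frac CT\int|\langle V,\nabla f\rangle|\,d\nu\le\frac{3C}T.$$
This is false for large $T$. So type (I) occurs, and Theorem C is proved. ∎

## 8. Excluding the hypersurfaces

The first lemma is a quantitative form of Hantzsche's linking-form obstruction.

**Lemma 8.1.** *Let $U$ be a connected oriented four-manifold with zero intersection form and $|H_1(U)|=m<\infty$. Let $Y\subset U$ be a closed connected orientable hypersurface. If $T=\operatorname{Tors}H_1(Y)$ has a cyclic subgroup $Z$ of index $a$, then $|T|\le a^4m^2$.*

*Proof.* The hypersurface separates $U$ into two sides $U^\pm$. Let $i_\pm:H_1(Y)\to H_1(U^\pm)$ be the inclusion maps, and put $T^\pm=T\cap\ker i_\pm$.

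Both $T^\pm$ are isotropic for the nonsingular linking form on $T$. Indeed, the linking number of two torsion cycles that bound on one side equals, up to sign and modulo $\mathbb Z$, the intersection number of the capped-off rational two-cycles. That number is zero.

Given $y\in T$, Mayer–Vietoris gives $y'\in H_1(Y)$ with $i_+y'=m\,i_+y$ and $i_-y'=0$. Some nonzero multiple of $y'$ is then the intersection of $Y$ with a class in $H_2(U)$. Since the intersection form vanishes, $y'$ pairs trivially with $H_2(Y)$, so it is torsion. Thus $mT\subset T^++T^-$.

The subgroups $aT^\pm$ lie in the cyclic group $Z$. In each primary component one contains the other, so their sum is isotropic. This sum contains $amZ$. Therefore
$$|T|/(a^2m)\le|amZ|\le|T|^{1/2},$$
which is the claim. ∎

The second lemma is an estimate of Whitney–Massey type; compare Crisp–Hillman [CH]. Its proof uses twisted signatures in the manner of Casson and Gordon.

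**Lemma 8.2.** *Let $N$ be a closed oriented four-manifold with $H_2(N;\mathbb Z/2)=0$. Let $Y\subset N$ be an orientable Seifert manifold over a closed nonorientable $2$-orbifold $\Sigma$ with only cone points. Then $|e(Y)|\le C(\Sigma)$.*

*Proof.* The group $H_1(Y)$ is generated by the fibre class $t$ and classes $q_j,v_l$, with relations
$$2t=0,\qquad\alpha_jq_j+\beta_jt=0,\qquad\textstyle\sum q_j+2\sum v_l=bt.$$
These can be solved in $\mathbb Q/\mathbb Z$ with $t=\frac12$. So $t$ has order exactly two.

For a character $\psi:H_1(Y)\to U(1)$, let $\rho(Y,\psi)$ be the Atiyah–Patodi–Singer invariant. We use three standard facts [APS].

- If a character extends over a compact oriented four-manifold, the total $\rho$-invariant of its boundary is the difference between the ordinary and twisted signatures.
- On a fixed three-manifold, $\rho$ is bounded over all characters, since the twisted operators form a compact family.
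- The character of order two on $L(2n,1)$ has $|\rho|=|n|-1$.

We claim that
$$|\rho(Y,\psi)|=\begin{cases}O(1),&\psi(t)=1,\\ \frac12|e(Y)|+O(1),&\psi(t)=-1,\end{cases}\tag{8.1}$$
with constants depending only on $\Sigma$.

Write $Y$ as the fibre sum of a manifold $Y_0$, from a finite list depending on $\Sigma$, and the circle bundle $L$ over $S^2$ with Euler number $2n$. Then $|e(Y)|=2|n|+O(1)$, and we may assume $n\ne0$. Glue $Y_0\times[0,1]$ and $L\times[0,1]$ along fibred solid tori in their top boundaries. This is a cobordism from $Y_0\sqcup L$ to $Y$.

The meridian of these solid tori is homologous in $Y$ to $\pm2nt=0$, so $\psi$ extends over the cobordism. Its ordinary and twisted Betti numbers are bounded independently of $n$, by Mayer–Vietoris. The three facts now give (8.1).

Cut $N$ along $Y$ to obtain a possibly disconnected manifold $W$ with boundary $Y\sqcup-Y$. Let $i_\pm$ be the two inclusions. The sequence
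$$H_2(N)\longrightarrow H_1(Y)\xrightarrow{\,i_+-i_-\,}H_1(W)$$
is exact, and $H_2(N)$ is finite of odd order. So $i_+t-i_-t$ has order two. Choose a character $\varphi$ of $H_1(W)$, of order a power of two, that sends this element to $-1$. Exactly one of the characters $\varphi\circ i_\pm$ sends $t$ to $-1$. By (8.1),
$$\tfrac12|e(Y)|\le b_2(W)+b_2(W;\mathbb C_\varphi)+C(\Sigma).$$

Let $\omega$ generate the image of $\varphi$. Reducing the twisted chain complex over $\mathbb Z[\omega]$ modulo $1-\omega$ gives the chain complex over $\mathbb Z/2$. So both Betti numbers above are at most $b_2(W;\mathbb Z/2)$. The exact sequence of $(N,W)$ bounds this by $b_2(Y;\mathbb Z/2)\le C(\Sigma)$. ∎

## 9. Proofs of Theorems B and A

**Proof of Theorem B.** Suppose that $M_i$ satisfy the hypotheses for a fixed $m$, and that $\mu_i\to-\infty$. They are orientable and have zero intersection form, so Theorem C provides hypersurfaces $Y_i$. A neighbourhood of $Y_i$ embeds in some $N_i$ as in the hypothesis. Lemma 8.1 applies with $U=M_i$ or $U=N_i$, and Lemma 8.2 applies in $N_i$.

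*Lens spaces.* Their orders are bounded by Lemma 8.1.

*Seifert manifolds over a fixed orientable base.* Let $\alpha_j$ be the cone orders. If $e\ne0$, the torsion subgroup of $H_1$ has order $|e|\prod\alpha_j$. The fibre generates a subgroup of index at most $\prod\alpha_j$ in it. So Lemma 8.1 bounds $|e|$.

*Seifert manifolds over a fixed nonorientable base.* Lemma 8.2 bounds $|e|$.

*Prism manifolds.* These are Dehn fillings of the orientable interval bundle over the Klein bottle, with
$$\pi_1=\langle x,y\mid xyx^{-1}=y^{-1},\ x^{2a}y^b=1\rangle,\qquad|\pi_1|=4|ab|.$$
The group $H_1$ has order $4|a|$, and $x$ generates a subgroup of index at most two. Lemma 8.1 bounds $|a|$. The manifold is Seifert fibred over $\mathbb{RP}^2$ with at most one cone point, of order $|a|$, and $|e|=|b/a|$. Lemma 8.2 then bounds $|b|$.

Every case contradicts Theorem C. ∎

**Proof of Theorem A(2).** Theorem B gives (d)⇒(c), and (K2) gives (c)⇒(b).

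The implication (b)⇒(a) is Zhang's argument [Z, §§4–5]. We recall it to show that only embeddings of compact sets are used. Suppose there is no uniform bound $|\operatorname{Rm}|\le C(1+f)$. Point selection and rescaling then give a complete nonflat Ricci-flat limit with Euclidean volume growth. By [CN], it is asymptotically locally Euclidean (ALE), so it embeds in a relatively compact subset of a member of the family. This contradicts the theorem of Anderson and Bamler [Z, Theorem 6.1]: no nonflat Ricci-flat ALE four-manifold embeds in a closed oriented four-manifold with $H_2=0$.

The curvature bound, Shi's estimates and noncollapsing give smooth subsequential limits. Each limit is a noncompact shrinker, and its compact subsets embed in members of the sequence. By the uniform tail bounds from (K1), the entropy converges. The gap in (K2) shows that the limit is nonflat. It therefore lies in $\mathcal Z$.

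Finally, assume (a). Continuity of the entropy gives a lower bound for $\mu$ on the family. Applying $\mu\le0$ to the universal cover gives
$$|H_1(M)|\le|\pi_1(M)|\le e^{-\mu}.\tag{9.1}$$
So (a)⇒(d). ∎

**Proof of Theorem A(1).** Theorem B with $m=1$ gives a universal entropy bound on $\mathcal S$. The other bounds follow from (K2), (9.1) and the argument just given. Limits of members of $\mathcal S$ remain in $\mathcal S$, so $\mathcal S$ is compact.

Now let $M\in\mathcal Z$ have one end. Exhaust $M$ by compact connected smooth domains $\Omega$ with connected complement. Since $b_1(M)=0$, each $\partial\Omega$ is connected.

Choose a larger compact domain in which the image of $H_1(\Omega)$ is torsion, and embed it in a closed connected oriented $N$ with $H_2(N)=0$. By duality, $H_1(N)\cong\mathbb Z^d$ for some $d$, so $H_1(\Omega)\to H_1(N)$ is zero. By Mayer–Vietoris, a basis of $H_1(N)$ is represented by disjoint circles in $N\setminus\Omega$.

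Surgery on these circles gives a closed oriented manifold containing $\Omega$, with $H_1=0$ and Euler characteristic $(2-2d)+2d=2$. It is a homology sphere. Hence $M\in\mathcal S$. ∎

## References

- [APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry II*, Math. Proc. Cambridge Philos. Soc. 78 (1975); *III*, ibid. 79 (1976).
- [BY] R. Buzano, L. Yudowitz, *Bubble-tree convergence and local diffeomorphism finiteness for gradient Ricci shrinkers*, arXiv:2206.06791.
- [CFG] J. Cheeger, K. Fukaya, M. Gromov, *Nilpotent structures and invariant metrics on collapsed manifolds*, J. Amer. Math. Soc. 5 (1992).
- [CFSZ] B. Chow, M. Freedman, H. Shin, Y. Zhang, *Curvature growth of some 4-dimensional gradient Ricci soliton singularity models*, arXiv:1903.09181.
- [CG] J. Cheeger, M. Gromov, *Chopping Riemannian manifolds*, in *Differential Geometry*, Pitman Monographs 52 (1991).
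- [CH] J. Crisp, J. Hillman, *Embedding Seifert fibred 3-manifolds and Sol³-manifolds in 4-space*, Proc. London Math. Soc. 76 (1998).
- [Ch] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).
- [CN] J. Cheeger, A. Naber, *Regularity of Einstein manifolds and the codimension 4 conjecture*, Ann. of Math. 182 (2015).
- [CT] J. Cheeger, G. Tian, *Curvature and injectivity radius estimates for Einstein 4-manifolds*, J. Amer. Math. Soc. 19 (2006).
- [CZ] H.-D. Cao, D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010).
- [DL] C. Dong, Y. Li, *Non-collapsing of Ricci shrinkers with bounded curvature*, arXiv:2412.13546.
- [F] K. Fukaya, *Collapsing of Riemannian manifolds and eigenvalues of Laplace operator*, Invent. Math. 87 (1987); *A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters*, J. Differential Geom. 28 (1988).
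- [GJ] H. Ge, W. Jiang, *ε-regularity for shrinking Ricci solitons and Ricci flows*, Geom. Funct. Anal. 27 (2017); arXiv:1707.05511.
- [GMS] N. Gigli, A. Mondino, G. Savaré, *Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows*, Proc. London Math. Soc. 111 (2015).
- [HM] R. Haslhofer, R. Müller, *A compactness theorem for complete Ricci shrinkers*, Geom. Funct. Anal. 21 (2011); *A note on the compactness theorem for 4d Ricci shrinkers*, Proc. Amer. Math. Soc. 143 (2015).
- [Hu] S. Huang, *ε-regularity and structure of four-dimensional shrinking Ricci solitons*, Int. Math. Res. Not. (2020); arXiv:1705.08886.
- [JZ] J. Zhang, *Some uniform estimates for Kähler–Ricci shrinkers*, arXiv:2608.30779.
- [LW] Y. Li, B. Wang, *Heat kernel on Ricci shrinkers*, Calc. Var. Partial Differential Equations 59 (2020).
- [O] T. Ozuch, *Energy and topology of Ricci-flat 4-manifolds*, arXiv:2611.33132.
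- [PRT] A. Petrunin, X. Rong, W. Tuschmann, *Collapsing vs. positive pinching*, Geom. Funct. Anal. 9 (1999).
- [RS] T. Rajala, K.-T. Sturm, *Non-branching geodesics and optimal maps in strong CD(K,∞)-spaces*, Calc. Var. Partial Differential Equations 50 (2014).
- [SZ] S. Sun, R. Zhang, *Collapsing geometry of hyperkähler 4-manifolds and applications*, Acta Math. 233 (2024).
- [WW] G. Wei, W. Wylie, *Comparison geometry for the Bakry–Emery Ricci tensor*, J. Differential Geom. 83 (2009).
- [Wy] W. Wylie, *Complete shrinking Ricci solitons have finite fundamental group*, Proc. Amer. Math. Soc. 136 (2008).
- [Yo] T. Yokota, *Perelman's reduced volume and a gap theorem for the Ricci flow*, Comm. Anal. Geom. 17 (2009); addendum, ibid. 20 (2012).
- [Z] Y. Zhang, *A compactness theorem for four-dimensional shrinking gradient Ricci solitons*, arXiv:1706.03163. Numbering refers to the June 2017 version.
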